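\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\CZ}{CZ}
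\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{On dynamically convex contact manifolds and splittings of their fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a flexible Weinstein domain of dimension $2n\geq 6$ with $c_1=0$ splits off a factor $\C^m$, $m\neq n-2$, if and only if its boundary has a contact form whose contractible Reeb orbits all have Conley--Zehnder index at least $m+1$. The case $m=n$ removes the assumption of simple connectivity from Kwon and Oba's characterization of the standard contact sphere. We then treat Liouville fillings with vanishing symplectic homology, relate the exceptional value of $m$ to Wall's $D(2)$ problem, and show that, up to torsion, the two indices $n-1$ and $n$ already detect the standard sphere.
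\end{abstract}

\maketitle

\section{Introduction}

Let $(W,\lambda)$ be a connected Liouville domain of dimension $2n$ with contact boundary $(\Sigma,\xi)$. It is called \emph{topologically simple} if $c_1(TW)=0$ and $\Sigma\to W$ is $\pi_1$-injective. The examples to keep in mind are the products $V\times B^{2m}$ of a Weinstein domain $V$ with the standard ball, by which we mean a large sublevel set in $\widehat V\times\C^m$. When $V$ is a point, the boundary is the standard contact sphere $(S^{2n-1},\xi_{\st})$.

Two features of these products matter here. They are flexible in the sense of \cite{CE}, so their symplectic homology vanishes. Moreover, the rotation of $\C^m$ raises the Conley--Zehnder indices of the Reeb orbits on the boundary. To quantify this, we call a contact form \emph{dynamically $m$-convex} if every contractible closed Reeb orbit has index at least $m+1$; see Definition \ref{def: mconvex}. For $m=n$ this is the dynamical convexity of Hofer--Wysocki--Zehnder \cite{HWZ}.

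Kwon and Oba \cite[Theorem A]{KO} proved that a \emph{simply-connected} dynamically convex contact manifold of dimension at least $5$ with a flexible filling is the standard sphere. Shahul \cite{Sh25,Sh26} studied the situation without simple connectivity. The main result of \cite{Sh26} in this direction says that a topologically simple filling $W$ of a dynamically convex contact manifold with $\SH(W)=0$ has $\pi_i(W)=0$ for $i>1$; it leaves $\pi_1(W)$ undetermined. These works lead to the following question.

\begin{question*}
What exactly does a lower bound on the indices of the contractible Reeb orbits say about a flexible filling, and hence about the contact structure?
\end{question*}

Our first result answers this for every bound $m+1\geq 2$ but one, with no assumption on the fundamental group. Write $\cd(W)$ for the largest $j$ such that $\Ho^j(W;L)\neq0$ for some local system $L$ of abelian groups. Two Weinstein domains are \emph{deformation equivalent} if they become Weinstein homotopic after a diffeomorphism. Their boundaries are then contactomorphic by Gray stability.

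\begin{TheoremA}\label{thm: A}
Let $(\Sigma,\xi)$ be a contact manifold of dimension $2n-1\geq5$ with $c_1(\xi)=0$ and with a flexible Weinstein filling $W$. For $1\leq m\leq n$ with $m\neq n-2$, the following are equivalent.
\begin{enumerate}
\item $\xi$ admits a dynamically $m$-convex contact form.
\item $W$ is deformation equivalent to $V\times B^{2m}$ for a Weinstein domain $V$ of dimension $2(n-m)$.
\item $\cd(W)\leq n-m$.
\end{enumerate}
In particular, $\xi$ admits a dynamically convex contact form if and only if $(\Sigma,\xi)$ is the standard sphere, and then $W$ is deformation equivalent to $B^{2n}$. It admits a dynamically $(n-1)$-convex one if and only if $(\Sigma,\xi)$ is a connected sum of $g\geq0$ copies of the standard $S^1\times S^{2n-2}$.
\end{TheoremA}

At the other end of the range, for $m=1$ and $n\geq4$, the theorem characterizes subcritical domains among flexible ones by Reeb dynamics. To pass from (1) to (3) we run the argument of \cite{KO} with coefficients in an arbitrary local system. Handle trading and the $h$-principle then give (2). For the return to (1) we construct a single contact form for which the indices are controlled in all periods at once.

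\begin{remark*}
Floer theory on covering spaces was used to study fillings by Zhou \cite{Zh21} and Shahul \cite{Sh25,Sh26}; see also \cite{BGZ} for holomorphic spheres in coverings. The vanishing of symplectic homology with group ring coefficients is proved in \cite{Sh26}, where the extension to all local systems is announced. Indices of Reeb orbits on $\p(V\times B^2)$ below a given period were computed in \cite{Yau,He,Zh21}. A recognition theorem for $\CP^n$, under a hypothesis on Gromov--Witten invariants, is obtained from related Floer-theoretic ideas in \cite{Zh26}. Theorem \ref{thm: A} has a Riemannian counterpart in the relation between $p$-convex boundaries and handle decompositions \cite{Sha}.
\end{remark*}

Without flexibility we do not determine the contact structure, but the smooth conclusion survives. Here and below $\SH(W)$ has integer coefficients.

\begin{TheoremA}\label{thm: B}
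Let $W$ be a topologically simple Liouville domain of dimension $2n\geq6$ with $\SH(W)=0$, whose boundary admits a dynamically $m$-convex contact form, $1\leq m\leq n$. Then $\cd(W)\leq n-m$. If $m\neq n-2$, then $W$ is diffeomorphic to $V\times B^{2m}$ for a Weinstein domain $V$. In particular, in the dynamically convex case $W$ is diffeomorphic to $B^{2n}$.
\end{TheoremA}

In the second part of the paper we examine the value $m=n-2$. Here cohomological and geometric dimension may differ, which is the subject of Wall's $D(2)$ problem \cite{Wall65}. It turns out that the Reeb dynamics measures the cohomological one.

\begin{TheoremA}\label{thm: C}
In the situation of Theorem \ref{thm: A}, let $m=n-2$. Then $(2)\Rightarrow(1)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ if $n\geq5$. Moreover, for each $n\geq5$, every counterexample to the $D(2)$ problem is homotopy equivalent to a flexible domain of dimension $2n$ with $c_1=0$ which satisfies $(1)$ but not $(2)$.
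\end{TheoremA}

Counterexamples to the $D(2)$ problem appear in the recent preprints \cite{OAI,BBMN,Iv}. Granting any one of them, the restriction $m\neq n-2$ in Theorem \ref{thm: A} is necessary. None of our proofs depends on these preprints. The idea behind $(3)\Rightarrow(1)$ is to let the shortest Reeb orbits form a family $V\times\CP^1$. Handles which cannot be cancelled on $V$ can be cancelled on this larger manifold.

In the last part we return to the sphere and weaken dynamical convexity itself. Orbits of arbitrarily low index are now allowed, and only two values are excluded.

\begin{TheoremA}\label{thm: D}
Let $(\Sigma,\xi)$ be as in Theorem \ref{thm: A}. Suppose that some nondegenerate contact form for $\xi$ has no contractible closed Reeb orbit of index $n-1$ or $n$. Then $\Sigma$ is a simply-connected rational homology sphere. It is contactomorphic to $(S^{2n-1},\xi_{\st})$ if, in addition, one of the following holds.
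\begin{enumerate}
\item $\Ho_*(\Sigma;\Z)$ is torsion-free.
\item Every contractible closed Reeb orbit of index less than $n-1$ is simple.
\end{enumerate}
\end{TheoremA}

Neither of the two values can be omitted; see Example \ref{ex: sharp}. The proof combines local coefficients with the well-known computation of positive equivariant symplectic homology when $\SH(W)=0$. A related statement, in which two missing indices force two homology groups of $\Sigma$ to vanish, is in \cite{Sh26}.

\subsection*{Organization of the paper}
Section \ref{sec: SH} sets up symplectic homology with local coefficients and recalls what we need of the equivariant theory. Section \ref{sec: DC} contains the two dynamical ingredients: an obstruction to dynamical $m$-convexity in Proposition \ref{prop: obstruction}, and a construction of contact forms in Proposition \ref{prop: construction}. Theorems \ref{thm: A} and \ref{thm: B} are proved in Section \ref{sec: AB}, Theorem \ref{thm: C} in Section \ref{sec: C}, and Theorem \ref{thm: D} in Section \ref{sec: D}.

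\section{Symplectic homology}\label{sec: SH}

In this section $(W,\lambda)$ is a Liouville domain with $c_1(TW)=0$. The form $\alpha=\lambda|_\Sigma$ may be degenerate unless stated otherwise. General references are \cite{CO,Rit}.

\subsection{Symplectic homology with local coefficients}

\subsubsection{Admissible Hamiltonians}\label{sec: Ham}
Let $\widehat W=W\cup([1,\infty)\times\Sigma)$ be the completion, with coordinate $r$ on $[1,\infty)$. We define Hamiltonian vector fields by $\iota_{X_H}d\lambda=-dH$, so that $X_r$ is the Reeb field.

Given $b>0$ which is not a period of a closed Reeb orbit, take a function $H_0$ which is $C^2$-small and Morse on $W$ and equals $h(r)$ for $r\geq1$. We require that $h'(1)>0$ is smaller than all periods, that $h''>0$ wherever $h'<b$, and that $h'=b$ for large $r$. The nonconstant $1$-periodic orbits of $H_0$ lie over the closed Reeb orbits of period less than $b$. An \emph{admissible Hamiltonian of slope $b$} is a $C^\infty$-small time-dependent perturbation $H$ of $H_0$, supported near these orbits, whose $1$-periodic orbits are nondegenerate.

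If $\alpha$ is nondegenerate, we use the perturbation of \cite[Lemma 3.4]{BO09}. It replaces the circle of orbits over a Reeb orbit $\gamma$ by two orbits $\check\gamma$ and $\hat\gamma$, whose indices in our convention are $\CZ(\gamma)$ and $\CZ(\gamma)+1$.

\subsubsection{Chain complex}
Let $L$ be a local system of abelian groups on $W$, extended to $\widehat W$. For a contractible loop $x$, let $L_x$ be the group of flat sections of $x^*L$. Put
$$
\CF_d(H;L)=\bigoplus_{\CZ(x)=d}L_x,
$$
where $x$ runs over the contractible $1$-periodic orbits of $H$.

Suppose that $u$ is a map from a punctured sphere to $\widehat W$ which is asymptotic to contractible loops. Then $u$ is trivial on $\pi_1$, so $u^*L$ is trivial. For any two asymptotes $x,y$ this gives an isomorphism
$$
\tau_u\colon L_x\to L_y,
$$
which is invariant under homotopies of $u$ and multiplicative under gluing. The differential and the continuation maps are defined by the usual signed counts of cylinders $u$, each weighted by $\tau_u$. The direct limit of the homology groups $\HF_*(H;L)$ as $b\to\infty$ is $\SH_*(W;L)$. We abbreviate $\SH(W)=\SH(W;\Z)$.

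The constant orbits have smaller action than the others. They span a subcomplex, which is the Morse complex of $H_0|_W$ with coefficients in $L$ and computes $\Ho^{n-*}(W;L)$. The quotient complexes define $\SH^+_*(W;L)$, and there is an exact sequence
\begin{equation}\label{eq: LES}
\to \Ho^{n-d}(W;L)\to\SH_d(W;L)\to\SH^+_d(W;L)\to\Ho^{n+1-d}(W;L)\to.
\end{equation}

\subsubsection{Vanishing}
The next statement extends the case of the group ring treated in \cite{Sh26}. As in that paper, the proof rests on the pair-of-pants product.

\begin{proposition}\label{prop: vanishing}
If $\SH(W)=0$, then $\SH(W;L)=0$ for every local system $L$. Consequently
$$
\SH^+_{n+1-j}(W;L)\cong\Ho^j(W;L)\qquad\text{for all }j.
$$
\end{proposition}

\begin{proof}
We recall the operations behind the unital ring structure \cite[Section 6]{Rit}. A count of planes gives a cycle $e\in\CF_n(H;\Z)$. A count of pairs of pants gives a chain map
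$$
\CF(H;\Z)\otimes\CF(H';\Z)\to\CF(H'';\Z),\qquad x\otimes y\mapsto x\cdot y,
$$
when the slope of $H''$ is at least the sum of the other two. Gluing the plane to the first input and deforming the Floer data shows that $y\mapsto e\cdot y$ is chain homotopic to the continuation map.

Now put coefficients $L$ on the second input and on the output, and weight each curve $u$ by the isomorphism $\tau_u$ between these two ends. The Leibniz rule and the chain homotopy are both proved by counting the ends of one-dimensional moduli spaces. The two ends of a component have the same weight, so both identities remain valid.

Since $\SH(W)=0$, we can choose $H$ such that $e$ is a boundary. Then for every $H'$ the continuation map $\HF(H';L)\to\HF(H'';L)$ vanishes, and so does the direct limit. The second assertion follows from \eqref{eq: LES}.
\end{proof}

\subsection{Equivariant symplectic homology}\label{sec: eSH}
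Let $\alpha$ be nondegenerate and let $\F$ be a field. We use two facts about the positive equivariant symplectic homology $\SH^{S^1,+}_*(W;\F)$ of contractible orbits; see \cite{BO17,Gutt}.

\begin{enumerate}
\item If $\SH(W;\F)=0$, then $\SH^{S^1}(W;\F)=0$. The equivariant version of \eqref{eq: LES} then gives
\begin{equation}\label{eq: eSH}
\SH^{S^1,+}_d(W;\F)\cong\bigoplus_{i\geq0}\Ho^{n+1-d+2i}(W;\F).
\end{equation}
\item The subquotients of the action filtration are direct sums of local complexes, one for each closed Reeb orbit $\gamma$ contractible in $W$. The local complex has generators $\check\gamma_i$ and $\hat\gamma_i$, $i\geq0$, of degrees $\CZ(\gamma)+2i$ and $\CZ(\gamma)+2i+1$. Let $\kappa$ be the multiplicity of $\gamma$. If $\gamma$ is good, the only differentials are $\p\check\gamma_{i+1}=\pm\kappa\hat\gamma_i$. If $\gamma$ is bad, then $\kappa$ is even and the only differentials are $\p\hat\gamma_i=\pm2\check\gamma_i$.
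\end{enumerate}

\begin{lemma}\label{lem: eSH}
Let $W$ be topologically simple and $\alpha$ nondegenerate. Suppose that no contractible orbit has index $d$, and that every contractible orbit of index less than $d$ has multiplicity invertible in $\F$. Then $\SH^{S^1,+}_d(W;\F)=0$.
\end{lemma}

\begin{proof}
The local complex of $\gamma$ is zero in degrees below $\CZ(\gamma)$. If $\kappa$ is invertible in $\F$, its homology is also zero in degrees above $\CZ(\gamma)$. So no local complex has homology in degree $d$. There are finitely many orbits below each period, and the lemma follows by induction along the action filtration and passage to the limit.
\end{proof}

\section{Dynamically $m$-convex contact manifolds}\label{sec: DC}

For a path $\Phi$ in $\mathrm{Sp}(2d)$ starting at the identity, let $\CZ_-(\Phi)$ be the lower semicontinuous extension of the Conley--Zehnder index, and let $\Delta(\Phi)$ be the mean index. We use the following standard properties; see \cite[Section 4]{GG}, and \cite{BG} for the last one.
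\begin{enumerate}
\item[(I1)] $\CZ_-$ is additive under direct sums, and $\CZ_-(\Phi)\geq\Delta(\Phi)-d$.
\item[(I2)] The flow of a nondegenerate quadratic form $Q$ for a short positive time has index $d-\ind Q$. Multiplying a path by a unitary loop whose determinant has degree $k$ adds $2k$ to the index.
\item[(I3)] Assign to a Lagrangian subspace of $\C^d$ with real basis $e_1,\dots,e_d$ its \emph{phase} $\frac1{2\pi}\arg\det(e_1,\dots,e_d)^2\in\R/\Z$. For any Lagrangian $\Lambda$, the mean index $\Delta(\Phi)$ is the limit, as $N\to\infty$, of $1/N$ times the change of phase of $\Lambda$ along the $N$-th iterate of $\Phi$.
\end{enumerate}
When $c_1(\xi)=0$, the indices of a contractible closed Reeb orbit are those of its linearized flow on $\xi$, trivialized over a capping disk.

\begin{definition}\label{def: mconvex}
A contact form is \emph{dynamically $m$-convex} if $\CZ_-(\gamma)\geq m+1$ for every contractible closed Reeb orbit $\gamma$.
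\end{definition}

Any contact form for $\xi$ is induced on the boundary of a domain in $\widehat W$ which is diffeomorphic to $W$ and has the same completion. Hence Section \ref{sec: SH} applies to every contact form. We begin with the obstruction.

\begin{proposition}\label{prop: obstruction}
Let $W$ be a topologically simple Liouville domain with $\SH(W)=0$, and let $\alpha$ be a contact form for $\xi$. Suppose that $\Ho^j(W;L)\neq0$ for some local system $L$.
\begin{enumerate}
\item There is a contractible closed Reeb orbit $\gamma$ with $\CZ_-(\gamma)\leq n+1-j$.
\item If $\alpha$ is nondegenerate, there is one of index $n-j$ or $n+1-j$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop: vanishing} we have $\SH^+_{n+1-j}(W;L)\neq0$. Orbits contractible in $W$ are contractible in $\Sigma$ by $\pi_1$-injectivity. Thus (2) follows from the degrees of $\check\gamma$ and $\hat\gamma$.

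For (1), suppose that $\CZ_-(\gamma)\geq n+2-j$ for all contractible $\gamma$. Fix a slope and let $x_0$ be a contractible nonconstant $1$-periodic orbit of $H_0$, lying over $\gamma$. Its linearized flow is the direct sum of the linearized Reeb flow on $\xi$ and a shear in the plane spanned by the Liouville and Reeb fields. The shear is generated by a positive semidefinite quadratic form of rank one, because $h''>0$, so it has $\CZ_-=0$. By (I1), $\CZ_-(x_0)=\CZ_-(\gamma)$.

The orbits $x_0$ form a compact set. By the Arzel\`a--Ascoli theorem and lower semicontinuity, all contractible nonconstant orbits of a sufficiently small perturbation $H$ have index at least $n+2-j$. Choosing such an $H$ for each slope gives $\SH^+_{n+1-j}(W;L)=0$, a contradiction.
\end{proof}

We turn to the construction. From now on, a Morse function on a compact manifold with boundary is understood to have the boundary as its regular maximal level set. For $\ell=1$ and orbits below a fixed period, the index formula below is the one of \cite{Yau,He,Zh21}.

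\begin{proposition}\label{prop: construction}
Let $\ell\geq1$, let $V$ be a Weinstein domain of dimension $2(n-\ell)>0$ with $c_1(TV)=0$, and let $f$ be any Morse function on $V\times\CP^{\ell-1}$. Then the boundary of $V\times B^{2\ell}$ has a nondegenerate contact form such that every contractible closed Reeb orbit $\gamma$ satisfies either $\CZ(\gamma)\geq n+1$ or
\begin{equation}\label{eq: index}
\CZ(\gamma)=2\ell q+n-1-\ind_f(p)
\end{equation}
for a critical point $p$ of $f$ and an integer $q\geq1$.
\end{proposition}

\begin{proof}
\emph{Step 1: The hypersurface.} Let $Z_V$ be the Liouville field of $\widehat V$ and $r$ its radial coordinate, with $r=1$ on $\p V$. After adding a constant to $f$ and pulling it back by a diffeomorphism, we may assume by uniqueness of collars that $f=r$ near the boundary. Extend $f$ by $r$ to $\widehat V\times\CP^{\ell-1}$. On $M=\widehat V\times\C^\ell$, with its product Liouville field $Z$, put
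$$
\rho(v,z)=\pi|z|^2,\qquad K(v,z)=f(v,[z]),\qquad F=\rho+\epsilon K.
$$
Since $K=r$ for $v\notin V$, the functions $K$ and $F$ are smooth away from $V\times\{0\}$. We have
$$
dF(Z)=F+\epsilon\,(df(Z_V)-f),
$$
and the term in parentheses vanishes for $v\notin V$.

Take $\epsilon>0$ so small that $\epsilon(|f|+|df(Z_V)|)\leq1/4$ on $V\times\CP^{\ell-1}$. Then $F<1$ near $V\times\{0\}$, the set $U=M\setminus\{F>1\}$ is compact, and $dF(Z)\geq3/4$ on $\{F\geq1\}$. Therefore $U$ is a Liouville domain with completion $M$. Its boundary $Y=\{F=1\}$ is contactomorphic to $\p(V\times B^{2\ell})$ by the Liouville flow, and $X_F$ is a positive multiple of its Reeb field. All periods below refer to $X_F$.

The flow of $\rho$ is the circle action $R_t(v,z)=(v,e^{2\pi it}z)$, which preserves $K$. Thus the flow of $F$ is $R_t\circ\phi_K^{\epsilon t}$. The hypersurface $Y$ is contained in the union of the sets
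$$
M_0=\{v\in V,\ 1/2\leq\rho\leq2\},\qquad M_1=\{r\geq1\}.
$$
Both are invariant under the flows of $\rho$ and $K$ and independent of $\epsilon$. Also $M_0$ is compact. We choose a compatible almost complex structure and a nowhere vanishing complex volume form $\Omega_V$ on $\widehat V$, both invariant under $Z_V$ on $\{r\geq1\}$, and set $\Omega=\Omega_V\wedge dz_1\wedge\dots\wedge dz_\ell$. The splitting $TM|_Y=\xi\oplus\langle Z,X_F\rangle$ turns $\Omega$ into a homotopy class of trivializations of $\det\xi$. Over a capping disk it agrees with the one used to define indices.

\emph{Step 2: Short orbits.} Consider a closed orbit in $Y$ of period $T\leq2n+1$. If it lies in $M_1$, it projects to a closed Reeb orbit on $\p V$ of period $\epsilon T$. This is impossible for small $\epsilon$.

Suppose that it lies in $M_0$. The field $X_K$ descends to the compact quotient
$$
M_0/S^1=V\times\CP^{\ell-1}\times[1/2,2].
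$$
On each level of $\rho$, the induced field is the Hamiltonian vector field of $f$ for the reduced symplectic form. Our orbit projects to an orbit of this field with period $\epsilon T$. The periods of the nonconstant closed orbits of a smooth vector field on a compact manifold have a positive lower bound \cite{Yo}. So for small $\epsilon$ the projection is constant, and it lies over a critical point $p$ of $f$. There $dK=0$. Hence the orbit is an orbit of $R_t$, and $T=q$ is an integer.

The action $R_t$ preserves $Y$, $\xi$, $Z$ and $X_F$, so we may trivialize $\xi$ along the orbit by $dR_t$. Along the orbit $\xi\cong\ker d\rho/\langle X_\rho\rangle$ is the tangent space of the reduced space at $p$. In this trivialization the linearized flow is that of $\epsilon f$ at $p$ for time $q$. For small $\epsilon$ it is nondegenerate, of index $n-1-\ind_f(p)$. Since $R_t^*\Omega=e^{2\pi i\ell t}\Omega$, this trivialization winds $\ell q$ times relative to $\Omega$. Now (I2) gives \eqref{eq: index}. In particular there are finitely many orbits of period at most $2n+1$, all nondegenerate.

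\emph{Step 3: Long orbits.} Let $\mathcal G\to M$ be the bundle of Lagrangian Grassmannians. Define $\theta\colon\mathcal G\to\R/\Z$ by
$$
\theta(\Lambda)=\tfrac1{2\pi}\arg\Omega(e_1,\dots,e_n)^2,
$$
where $e_1,\dots,e_n$ is a basis of $\Lambda$. The flow of a Hamiltonian $G$ lifts to $\mathcal G$. Let $\vartheta(G)$ be the derivative of $\theta$ along the lifted flow. It is a function on $\mathcal G$ which depends linearly on the $2$-jet of $G$, and $\vartheta(\rho)=2\ell$.

The function $\vartheta(K)$ is bounded over $M_0$ by compactness. Over $M_1$, both $\theta$ and $X_K=X_r$ are invariant under the forward flow of $Z_V$ and under translations of $\C^\ell$. Hence $\vartheta(K)$ takes the same values over $M_1$ as over the compact set $\p V\times\{0\}$. So $\vartheta(K)$ is bounded over $M_0\cup M_1$, and for small $\epsilon$
\begin{equation}\label{eq: rotation}
\vartheta(F)=2\ell+\epsilon\,\vartheta(K)>1\qquad\text{over }Y.
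\end{equation}

Let $\gamma$ be a contractible closed orbit of period $T$. Choose a Lagrangian subspace $\Lambda\subset\xi_{\gamma(0)}$, and let $\Lambda_t\subset\xi$ be its image under the linearized Reeb flow up to the point $\gamma(t)$. The linearized flow of $F$ preserves $TY$ and $X_F$, so it carries $\Lambda\oplus\langle X_F\rangle$ to $\Lambda_t\oplus\langle X_F\rangle$. Trivialize $\xi$ over a capping disk, and add the frame $(Z,X_F)$ to trivialize $TM$. On the restriction of $\mathcal G$ to the disk, the resulting phase function is homotopic to $\theta$. Their difference therefore lifts to a bounded real function. By (I3) and \eqref{eq: rotation}, it follows that $\Delta(\gamma)\geq T$. If $T\geq2n$, then (I1) gives
$$
\CZ_-(\gamma)\geq\Delta(\gamma)-(n-1)\geq n+1.
$$

\emph{Step 4: Nondegeneracy.} Fix $\epsilon$. By the genericity of nondegenerate contact forms, there is $F'$ arbitrarily $C^\infty$-close to $F$ near $Y$ such that the form induced on $\{F'=1\}$ is nondegenerate. The inequality \eqref{eq: rotation} is open in the $C^2$-topology. So Step 3 applies to the orbits of $F'$ of period at least $2n$. Every other closed orbit is the continuation of one of the finitely many nondegenerate orbits of Step 2, and has the same index.
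\end{proof}

\begin{corollary}\label{cor: product}
Let $V$ be a Weinstein domain of dimension $2(n-m)$ with $c_1(TV)=0$, where $n\geq2$ and $1\leq m\leq n$. Then $\p(V\times B^{2m})$ has a nondegenerate dynamically $m$-convex contact form.
\end{corollary}

\begin{proof}
The domain $V\times B^{2m-2}$ has a Morse function with indices at most $n-m$. Apply Proposition \ref{prop: construction} to it with $\ell=1$. The right-hand side of \eqref{eq: index} is at least $n+1-(n-m)=m+1$.
\end{proof}

\begin{example}\label{ex: sharp}
Let $n\geq3$ and $k\in\{1,2\}$. The domain $DT^*S^k\times B^{2(n-k-1)}$ has a Morse function with two critical points, of indices $0$ and $k$. By Proposition \ref{prop: construction} with $\ell=1$, the boundary $S^k\times S^{2n-k-1}$ of $DT^*S^k\times B^{2(n-k)}$ has a nondegenerate contact form whose contractible orbits all have index $n+1-k$ or at least $n+1$. For $k=1$ it omits the index $n-1$, and for $k=2$ it omits $n$. Both examples satisfy conditions (1) and (2) of Theorem \ref{thm: D}.
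\end{example}

\section{Contactomorphism type of dynamically $m$-convex contact manifolds}\label{sec: AB}

This section proves Theorems \ref{thm: A} and \ref{thm: B}. We first convert a bound on $\cd$ into a handle decomposition.

\begin{lemma}\label{lem: handles}
Let $P$ be a compact connected oriented manifold of dimension $d\geq6$ with nonempty $\pi_1$-injective boundary. Suppose that $\cd(P)\leq k\leq d-3$.
\begin{enumerate}
\item If $k\geq3$, then $P$ has a Morse function with all indices at most $k$.
\item If $k\leq1$, then $P$ is diffeomorphic to a boundary connected sum of $g\geq 0$ copies of $S^1\times B^{d-1}$. If $k=0$, then $g=0$ and $P$ is a ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi=\pi_1(P)$ and let $\widetilde P$ be the universal cover. By Poincar\'e--Lefschetz duality,
$$
\Ho_i(\widetilde P,\p\widetilde P)\cong\Ho^{d-i}(P;\Z[\pi])=0\qquad\text{for }i\leq d-k-1.
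$$
The case $i=1$ shows that $\p\widetilde P$ is connected, and it is simply-connected by $\pi_1$-injectivity. Thus $\p P$ is connected with fundamental group $\pi$. By the Hurewicz theorem, $(P,\p P)$ is $(d-k-1)$-connected.

(1) Wall's theorem \cite[Theorem 3]{Wall71} states that if $(P,\p P)$ is $s$-connected and $s\leq d-4$, then $P$ can be built on a collar of $\p P$ without handles of index at most $s$. Apply it with $s=d-k-1$ and turn the decomposition upside down.

(2) For every $L$, the group $\Ho^2(\pi;L)$ injects into $\Ho^2(P;L)=0$. Hence the finitely generated group $\pi$ is free \cite{St68}, say of rank $g$. If $k=0$, then $\Ho^1(P;\Z)=0$ forces $g=0$. Embed a wedge of circles representing a basis of $\pi$ in the interior of $P$, and let $N$ be a regular neighborhood. Since $P$ is orientable, $N$ is a boundary connected sum as in the statement.

The restriction $\Ho^j(P;L)\to\Ho^j(N;L)$ is an isomorphism for $j\leq1$, where both sides equal $\Ho^j(\pi;L)$. Both sides vanish for $j\geq2$. So $\Ho^*(P,N;L)=0$ for all $L$. If $A=\Ho_i(\widetilde P,\widetilde N)$ were the first nonzero homology group of this pair, we would have $\Ho^i(P,N;A)=\Hom_\pi(A,A)\neq0$. Therefore $N\to P$ is a homotopy equivalence.

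By general position, $\p N$ and $C=\overline{P\setminus N}$ have fundamental group $\pi$, as does $\p P$. Excision gives $\Ho_*(C,\p N;\Z[\pi])=0$, and duality then gives $\Ho_*(C,\p P;\Z[\pi])=0$. Thus $C$ is an $h$-cobordism. The Whitehead group of a free group vanishes \cite{St65}. So $C$ is a product by the $s$-cobordism theorem, and $P$ is diffeomorphic to $N$.
\end{proof}

We use the following facts about Weinstein domains of dimension $2n\geq6$. Recall that subcritical domains are flexible.
\begin{enumerate}
\item[(W1)] Let a compact manifold carry a nondegenerate $2$-form $\eta$ and a Morse function $\varphi$ with indices at most $n$. Then it has a flexible Weinstein structure with Morse function $\varphi$ whose symplectic form is homotopic to $\eta$ through nondegenerate forms \cite[Theorem 13.1]{CE}.
\item[(W2)] Two flexible Weinstein structures on a domain are Weinstein homotopic if their symplectic forms are homotopic through nondegenerate forms \cite[Section 14.1]{CE}.
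\item[(W3)] A subcritical Weinstein domain is deformation equivalent to $V\times B^2$ for some Weinstein domain $V$; see \cite{Cie} and \cite[Section 14.4]{CE}.
\item[(W4)] A flexible Weinstein domain has $\SH(W)=0$; see \cite{BEE} and \cite[Theorem 3.2]{MS}.
\end{enumerate}

\begin{remark}\label{rem: simple}
A Weinstein domain $W$ of dimension $2n\geq6$ is built on its boundary with handles of index at least $3$. So $\pi_1(\Sigma)\cong\pi_1(W)$, and $\Ho^2(W)\to\Ho^2(\Sigma)$ is injective. In particular $W$ is topologically simple if $c_1(\xi)=0$.
\end{remark}

\begin{proposition}\label{prop: split}
Let $W$ be a flexible Weinstein domain of dimension $2n\geq6$ with $\cd(W)\leq k\leq n-1$, where $k\neq2$. Then $W$ is deformation equivalent to $V\times B^{2(n-k)}$ for a Weinstein domain $V$ of dimension $2k$. If $k\leq1$, it is deformation equivalent to a boundary connected sum of $g\geq0$ copies of $DT^*S^1\times B^{2n-2}$, with $g=0$ when $k=0$.
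\end{proposition}

\begin{proof}
Suppose first that $k\leq1$. By Lemma \ref{lem: handles}, $W$ is diffeomorphic to a boundary connected sum $N$ of $g$ copies of $S^1\times B^{2n-1}$. The manifold $N$ admits an orientation-reversing diffeomorphism and retracts to a graph, and $\mathrm{SO}(2n)/\mathrm U(n)$ is simply-connected. Hence any two nondegenerate $2$-forms on $N$ are homotopic up to diffeomorphism. By (W2), all flexible structures on $N$ are deformation equivalent. One of them is the boundary connected sum in the statement. Another is $S\times B^{2n-2}$, where $S$ is a disk with $g$ holes. For $g=0$ both are the standard ball.

Now fix $k\geq3$ and use induction on $n\geq k+1$. By Lemma \ref{lem: handles}, $W$ has a Morse function with indices at most $k\leq n-1$. By (W1) and (W2), $W$ is Weinstein homotopic to a subcritical domain. By (W3) it is deformation equivalent to some $V'\times B^2$. This settles the case $n=k+1$.

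If $n>k+1$, use (W1) to find a flexible structure $V''$ on $V'$ with homotopic symplectic form. The subcritical domains $V'\times B^2$ and $V''\times B^2$ are deformation equivalent by (W2). Since $\cd(V'')=\cd(W)\leq k$, the induction hypothesis applies to $V''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
By Remark \ref{rem: simple} and (W4), $W$ is topologically simple and $\SH(W)=0$. Assume (1). If $\Ho^j(W;L)\neq0$, then Proposition \ref{prop: obstruction} gives $m+1\leq n+1-j$. This proves (3). The implication $(3)\Rightarrow(2)$ is Proposition \ref{prop: split} with $k=n-m$. In (2) we have $c_1(TV)=0$ because $c_1(TW)=0$, so $(2)\Rightarrow(1)$ follows from Corollary \ref{cor: product} and Gray stability.

The two descriptions of $(\Sigma,\xi)$ follow from the last assertion of Proposition \ref{prop: split}. Conversely, the contact manifolds listed there bound the ball and $S\times B^{2n-2}$ respectively, so Corollary \ref{cor: product} supplies the required forms.
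\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}]
Proposition \ref{prop: obstruction} gives $\cd(W)\leq n-m$ as above. If $m\neq n-2$, then by Lemma \ref{lem: handles} the manifold $W$ has a Morse function with indices at most $n-m$. By (W1) it carries a flexible Weinstein structure, to which we apply Proposition \ref{prop: split}.
\end{proof}

\section{The exceptional index bound}\label{sec: C}

\subsection{Proof of Theorem \ref{thm: C}}
Recall that a counterexample to the $D(2)$ problem is a finite connected $3$-complex $X$ with $\cd(X)\leq2$ which is not homotopy equivalent to a finite $2$-complex.

\begin{proof}[Proof of Theorem \ref{thm: C}]
The proofs of $(2)\Rightarrow(1)\Rightarrow(3)$ above did not use $m\neq n-2$. Suppose that $n\geq5$ and $\cd(W)\leq2$. By Proposition \ref{prop: split} with $k=3$, the domain $W$ is deformation equivalent to $V'\times B^{2(n-3)}$ with $\dim V'=6$. We write this as $V\times B^4$, where $V=V'\times B^{2(n-5)}$ has dimension $2n-4\geq6$ and $c_1(TV)=0$.

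Consider $P=V\times\CP^1$, of dimension $d=2n-2\geq8$. Its boundary is $\pi_1$-injective by Remark \ref{rem: simple}. Every local system $L$ on $P$ is pulled back from $V$, so
$$
\Ho^j(P;L)\cong\Ho^j(V;L)\oplus\Ho^{j-2}(V;L).
$$
Hence $\cd(P)\leq4$. This lies in the range of Lemma \ref{lem: handles}(1), which provides a Morse function $f$ on $P$ with indices at most $4$. Apply Proposition \ref{prop: construction} with $\ell=2$. The right-hand side of \eqref{eq: index} is at least $4+n-1-4=m+1$, which proves (1).

Finally, let $X$ be a counterexample to the $D(2)$ problem, which we may take to be simplicial. Embed $X$ in $\R^{2n}$, and let $W$ be a smooth regular neighborhood. It has a Morse function with indices at most $3$ and carries the constant symplectic form. By (W1) it has a flexible Weinstein structure with $c_1=0$. Since $\cd(W)=\cd(X)\leq2$, condition (1) holds. If (2) held, then $X$ would be homotopy equivalent to a $4$-dimensional Weinstein domain, and hence to a finite $2$-complex.
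\end{proof}

We do not know whether $(3)\Rightarrow(1)$ holds for $m=n-2$ when $n=3$ or $4$.

\subsection{Relation to the highest minimal index}
For a contact structure with $c_1(\xi)=0$, put
$$
\mu(\xi)=\sup_\alpha\inf_\gamma\CZ_-(\gamma),
$$
where $\alpha$ runs over the contact forms and $\gamma$ over their contractible closed Reeb orbits. For simply-connected $\Sigma$, the number $\mu(\xi)+n-3$ is the highest minimal index, which McLean \cite{Mc} related to minimal discrepancies of singularities.

\begin{corollary}
Let $W$ be a flexible Weinstein domain of dimension $2n\geq10$ with $c_1(TW)=0$ and $\cd(W)<n$. Then $\mu(\xi)=n+1-\cd(W)$, and the supremum is attained by a nondegenerate form.
\end{corollary}

\begin{proof}
The upper bound is Proposition \ref{prop: obstruction} with $j=\cd(W)$. The lower bound is $(3)\Rightarrow(1)$ in Theorems \ref{thm: A} and \ref{thm: C} with $m=n-\cd(W)$. The forms constructed in their proofs are nondegenerate.
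\end{proof}

\begin{remark}
If $\cd(W)=n$, we obtain only $\mu(\xi)\leq1$. Lazarev's contact forms \cite{Laz} achieve this bound for orbits below any given period; see \cite[Section 2.1]{Zh22}.
\end{remark}

\section{Contact forms with a gap in the index spectrum}\label{sec: D}

The Floer-theoretic part of Theorem \ref{thm: D} does not need flexibility.

\begin{proposition}\label{prop: gap}
Let $W$ be a topologically simple Liouville domain with $\SH(W)=0$. Let $\alpha$ be a nondegenerate contact form on its boundary with no contractible closed Reeb orbit of index $n-1$ or $n$. Then $W$ is simply-connected. Moreover, $\Ho^j(W;\F)=0$ for $j>0$ whenever the multiplicities of all contractible orbits of index less than $n-1$ are invertible in the field $\F$.
\end{proposition}

\begin{proof}
Let $\pi=\pi_1(W)$. By Proposition \ref{prop: obstruction}(2), $\Ho^1(\pi;L)=\Ho^1(W;L)=0$ for every $\pi$-module $L$. Take for $L$ the augmentation ideal $I$. The cohomology sequence of
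$$
0\to I\to\Z[\pi]\to\Z\to0
$$
shows that the invariants $\Z[\pi]^\pi$ map onto $\Z$. Their image is $0$ if $\pi$ is infinite and $|\pi|\Z$ if $\pi$ is finite. Hence $\pi$ is trivial.

By Proposition \ref{prop: vanishing} we have $\SH(W;\F)=0$, so \eqref{eq: eSH} applies. Together with Lemma \ref{lem: eSH} for $d=n$ and $d=n-1$, it gives
$$
\bigoplus_{i\geq0}\Ho^{2i+1}(W;\F)\cong\SH^{S^1,+}_n(W;\F)=0,\qquad
\bigoplus_{i\geq0}\Ho^{2i+2}(W;\F)\cong\SH^{S^1,+}_{n-1}(W;\F)=0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: D}]
By Remark \ref{rem: simple} and (W4), Proposition \ref{prop: gap} applies to $W$. So $W$ and $\Sigma$ are simply-connected. Taking $\F=\Q$ shows that $W$ is rationally acyclic, and by duality $\Sigma$ is a rational homology sphere. It remains to prove that $W$ is acyclic over $\Z$ under either additional hypothesis. For then $W$ is contractible, so $\cd(W)=0$ and Theorem \ref{thm: A} applies with $m=n$.

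Under (2), Proposition \ref{prop: gap} shows that $W$ is acyclic over every field, and hence over $\Z$. Under (1), $\Sigma$ is an integral homology sphere. For $2\leq j\leq n$ we then have
$$
\Ho^j(W;\Z)\cong\Ho^j(W,\Sigma;\Z)\cong\Ho_{2n-j}(W;\Z).
$$
The last group is torsion-free, because $W$ has the homotopy type of an $n$-complex and $2n-j\geq n$. It is also finite, so it vanishes. The groups $\Ho^1(W;\Z)$ and $\Ho^j(W;\Z)$ for $j>n$ vanish as well.
\end{proof}

An orbit whose multiplicity is divisible by a prime $p$ can contribute to equivariant symplectic homology over $\Z_p$ in all degrees above its index. For this reason the argument leaves one case open.

\begin{question}
Does Theorem \ref{thm: D} hold with neither of the additional hypotheses $(1)$ and $(2)$?
\end{question}

\end{document}
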